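\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\par\smallbreak\noindent{\bf Proof.~}}
{\unskip\nobreak\hfill$\Box$\par\medbreak}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\hu}{\hat u}

\title{Regularity and smooth dependence without iteration:\\
a short proof of the Kmit--Recke\\ implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the generalized implicit function theorem of Kmit and Recke for equations $F(\la,u)=0$ in which differentiation with respect to $\la$ costs regularity of $u$. All derivatives of the solution are obtained from one chain rule and one stability estimate in the largest space of the scale.

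The original statement needs a correction. If the derivatives of $F$ are bounded only on unit balls, as assumed there, then the solution is $C^m$-smooth on an interval depending on $m$. A three-dimensional example shows that it need not be $C^\infty$-smooth on any interval around zero. If the bounds hold on balls of every radius, as they do in the applications to hyperbolic PDEs, we obtain the original conclusion in full.
\end{abstract}

\section{Introduction}

This paper concerns equations
\begin{equation}\label{eq}
F(\la,u)=0
\end{equation}
in a Banach space $U_0$, near a known solution $(0,u_0)$. The map $F$ is smooth in $u$, and its linearization at $u_0$ is invertible uniformly in $\la$. However, each derivative in $\la$ costs one step in a scale $U_0\supset U_1\supset\cdots$, which consists of the domains of the powers of the generator $A$ of a group $T(s)$. This happens when a hyperbolic PDE is integrated along characteristics that depend on $\la$. The theorem of Kmit and Recke \cite[Theorem 2.2]{KR} asserts that the local solution $\hu(\la)$ nevertheless lies in every $U_k$ and depends smoothly on $\la$.

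The proof in \cite{KR}, the only one we know, follows the Picard iterates. It establishes smoothness of $F$ between the spaces of the scale by the converse of Taylor's theorem. It then estimates and differentiates the inverse linearization in every $U_k$. Finally, it shows by the fiber contraction principle that all derivatives of the iterates converge.

We need none of these steps, because we work with the solution itself. For fixed $\la$, the classical implicit function theorem in the variable $s$ already gives $\hu(\la)\in U_k$ for all $k$. Each mixed derivative $A^k\hu^{(m)}$ solves a linear equation in $U_0$, always with the same operator, whose right-hand side involves only earlier derivatives. To differentiate once more, we insert a straight line into this equation and choose its slope so that the residual vanishes to first order. Only pointwise differentiability has to be proved, since the continuity of each derivative follows from the existence of the next one.

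\begin{rem}\rm\label{correction}
Read literally, \cite[Theorem 2.2]{KR} is false. It assumes bounds on the derivatives of $F$ only for $\|u-u_0\|_l\le1$, and it claims $C^\infty$-smoothness on one interval $[-\eps,\eps]$. Its proof applies these bounds, for all $l$, to iterates that need not stay in those balls. The Appendix contains a counterexample. Theorem \ref{main} proves both natural corrections:
\begin{itemize}
\item under the printed hypotheses, the printed conclusion holds with $C^m$ in place of $C^\infty$, for any prescribed finite $m$;
\item if the bounds hold on all balls, which is how \cite{KR} uses them, the printed conclusion holds without change.
\end{itemize}
Our references to \cite{KR} are to its arXiv version.
\end{rem}

Section \ref{sec:ift} contains the theorem and its proof. In Section \ref{sec:pde} we check that the hyperbolic problems of \cite{KR} satisfy the bounds on all balls. Neither that section nor the Appendix is used in the proof of the theorem.

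\section{The implicit function theorem}\label{sec:ift}

\subsection{Setting and main result}

Let $T(s)$, $s\in\R$, be a $C_0$-group on a Banach space $(U_0,\|\cdot\|_0)$, with generator $A$. The space $U_l:=D(A^l)$ is complete in the norm $\|u\|_l:=\sum_{k=0}^l\|A^ku\|_0$. It consists of those $u$ for which $s\mapsto T(s)u$ is $C^l$-smooth, and the $l$-th derivative of this map is $T(s)A^lu$.

Given $F:[-\eps_0,\eps_0]\times U_0\to U_0$ and $u_0\in U_0$, put
\[
\F(\la,s,u):=T(s)F(\la,T(-s)u).
\]
The first assumption is
\begin{equation}\label{A1}
F(0,u_0)=0,\qquad \F(\la,\cdot,\cdot)\in C^\infty(\R\times U_0;U_0)\ \text{ for }|\la|\le\eps_0.
\end{equation}
The second is that, for all integers $j,k,l\ge0$ and all $u,v_1,\dots,v_j\in U_l$,
\begin{equation}\label{A2}
\pa_s^k\pa_u^j\F(\cdot,0,u)(v_1,\dots,v_j)\in C^l([-\eps_0,\eps_0];U_0).
\end{equation}
We denote the $l$-th derivative of this function of $\la$ by
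\[
F_{l,k}(\la,u;v_1,\dots,v_j).
\]
It is multilinear in $v_1,\dots,v_j$, and this list may be empty. Thus $F_{0,0}(\la,u)=F(\la,u)$ and $F_{0,0}(\la,u;v)=\pa_uF(\la,u)v$. Derivatives at the ends of an interval are one-sided.

The third assumption involves a radius $r>0$. For all $j,k,l\ge0$ there is $c_{jkl}>0$ such that
\begin{equation}\label{A3}
\|F_{l,k}(\la,u;v_1,\dots,v_j)\|_0\le c_{jkl}\|v_1\|_l\cdots\|v_j\|_l
\quad\text{if }\|u-u_0\|_l\le r,
\end{equation}
for all $|\la|\le\eps_0$ and $u,v_1,\dots,v_j\in U_l$. We will use \eqref{A3} with $l\ge1$ only after proving that $u_0\in U_l$. Finally, there is $c_0>0$ such that, for $|\la|\le\eps_0$ and $v\in U_0$,
\begin{equation}\label{A4}
\pa_uF(\la,u_0)\text{ is Fredholm of index zero},\qquad
\|\pa_uF(\la,u_0)v\|_0\ge c_0\|v\|_0.
\end{equation}
With $r=1$, these are exactly the hypotheses of \cite[Theorem 2.2]{KR}.

\begin{thm}\label{main}
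Assume \eqref{A1}--\eqref{A4} with $r=1$. Then there are $\eps\in(0,\eps_0]$ and $\delta>0$ with the following properties.

(i) For $|\la|\le\eps$, equation \eqref{eq} has exactly one solution $\hu(\la)$ in the ball $\|u-u_0\|_0\le\delta$. For every $k$, this solution belongs to $U_k$, and $\hu:[-\eps,\eps]\to U_k$ is differentiable.

(ii) For every $m\ge1$ there is $\eps_m\in(0,\eps]$ such that $\hu\in C^m([-\eps_m,\eps_m];U_k)$ for all $k$.

(iii) If \eqref{A3} holds for every $r>0$, with constants that may depend on $r$, then $\hu\in C^\infty([-\eps,\eps];U_k)$ for all $k$.
\end{thm}

\begin{rem}\rm
The contraction in Lemma \ref{exist} is the one used in \cite{KR}. Lemma \ref{reg} is the parameter trick, which goes back to Dancer \cite{Dancer} and Angenent \cite{Angenent}. It is applied in \cite{KR} to the single solution $u_0$, and in related forms in the later papers \cite{KRlock,KRreg}. Applying it to every $\hu(\la)$ is what allows us to dispense with the iterates.

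Differentiating a fixed point along a scale of spaces is also an established method; see Vanderbauwhede and van Gils \cite{VvG}, Hofer, Wysocki and Zehnder \cite[Theorem 2.6]{HWZ}, and Sedro \cite{Sedro}. Closest to Lemma \ref{ind} is \cite[Section 2]{Sedro}, where the highest derivative is likewise isolated in a linear equation. Sedro's higher-order theorem assumes that the solution is continuous in the smallest space and that the linearization is invertible along the scale. The theorem in \cite{HWZ} assumes smoothness on the scale and a contraction property on every level. Deducing Theorem \ref{main} from either would require proving these properties first. Our induction uses the group to reduce everything to $U_0$, and so avoids them. Neighborhoods that shrink with the order, as in (ii), also occur in \cite{HWZ}.
\end{rem}

\subsection{Proof of Theorem \ref{main}}

We assume \eqref{A1}--\eqref{A4} with $r=1$ throughout. Put $C:=2/c_0$, $\delta:=\min\{1,c_0/(2c_{200})\}$ and $B:=\{u\in U_0:\|u-u_0\|_0\le\delta\}$. By \eqref{A1} and \eqref{A2}, we can fix $\eps\in(0,\eps_0]$ such that $\|F(\la,u_0)\|_0\le c_0\delta/4$ for $|\la|\le\eps$.

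\begin{lem}\label{exist}
Let $|\la|\le\eps$. For all $u,v\in B$, the operator $\pa_uF(\la,u)$ is invertible, and
\begin{equation}\label{stab}
\|\pa_uF(\la,u)^{-1}\|_{\LL(U_0)}\le C,\qquad
\|u-v\|_0\le C\|F(\la,u)-F(\la,v)\|_0.
\end{equation}
Moreover, $F(\la,\cdot)$ has exactly one zero $\hu(\la)$ in $B$, and $\|\hu(\la)-u_0\|_0\le\delta/2$.
\end{lem}

\begin{proof}
By \eqref{A4}, $P:=\pa_uF(\la,u_0)^{-1}$ exists and has norm at most $1/c_0$. Let $G(u):=u-PF(\la,u)$. For $u\in B$, the bound \eqref{A3} with $(j,k,l)=(2,0,0)$ gives
\[
\|G'(u)\|=\|P(\pa_uF(\la,u_0)-\pa_uF(\la,u))\|\le c_{200}\delta/c_0\le1/2.
\]
Since $PF(\la,\cdot)=I-G$, the Neumann series and the mean value inequality yield \eqref{stab}. Also $\|G(u)-u_0\|_0\le\frac12\|u-u_0\|_0+\delta/4$. So $G$ is a contraction of $B$ into itself, and its fixed point lies within $\delta/2$ of $u_0$.
\end{proof}

From now on we write $L(\la):=\pa_uF(\la,\hu(\la))$.

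\begin{lem}\label{reg}
For $|\la|\le\eps$, the solution $\hu(\la)$ belongs to every $U_k$. In particular, so does $u_0=\hu(0)$.
\end{lem}

\begin{proof}
Fix $\la$. The continuous curve $s\mapsto T(s)\hu(\la)$ satisfies
\begin{equation}\label{orbit}
\F(\la,s,T(s)\hu(\la))=0.
\end{equation}
The map $\F(\la,\cdot,\cdot)$ is smooth, and $\pa_u\F(\la,0,\hu(\la))=L(\la)$ is invertible. By the classical implicit function theorem, the curve is smooth near $s=0$. By the group law, it is smooth on $\R$.
\end{proof}

The next lemma is a chain rule. Its point is that the curves need to be differentiable only in $U_l$, although their values must lie in $U_{l+1}$.

\begin{lem}\label{chain}
Suppose that \eqref{A3} holds with the radius $r$, and let $J\subset[-\eps_0,\eps_0]$ be an interval. Let $u,v_1,\dots,v_j:J\to U_l$ be differentiable at $\la\in J$. Assume that their values at $\la$ lie in $U_{l+1}$ and that $\|u(\la)-u_0\|_l<r$. Then the map
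\[
\mu\mapsto F_{l,k}(\mu,u(\mu);v_1(\mu),\dots,v_j(\mu))\in U_0
\]
is differentiable at $\la$, with derivative
\[
F_{l+1,k}(\la,u;v)+F_{l,k}(\la,u;u',v)
+\sum_{i=1}^jF_{l,k}(\la,u;v_1,\dots,v_i',\dots,v_j).
\]
Here $v=(v_1,\dots,v_j)$, and all curves and their derivatives are evaluated at $\la$.
\end{lem}

\begin{proof}
Let $u,v,u',v_i'$ stand for the values at $\la$. For $\mu$ close to $\la$, put $h:=\mu-\la$, $e:=u(\mu)-u$ and $w:=(v_1(\mu),\dots,v_j(\mu))$. The segment from $u$ to $u+e$ lies in the $U_l$-ball of radius $r$ around $u_0$. For all $|\nu|\le\eps_0$ we have
\[
F_{l,k}(\nu,u+e;w)=F_{l,k}(\nu,u;w)+F_{l,k}(\nu,u;e,w)
+\int_0^1(1-t)F_{l,k}(\nu,u+te;e,e,w)\,dt.
\]
Indeed, with $F_{0,k}$ in place of $F_{l,k}$ this is Taylor's formula, and we differentiate it $l$ times in $\nu$. Dominated convergence allows this under the integral sign: since $\|\cdot\|_i\le\|\cdot\|_l$ for $i\le l$, \eqref{A3} bounds the $\nu$-derivatives of order at most $l$ uniformly in $\nu$ and $t$.

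Now take $\nu=\mu$. In $U_l$ we have $e=hu'+o(h)$ and $w_i=v_i+hv_i'+o(h)$. By \eqref{A3} and multilinearity, the integral is $O(h^2)$, and
\begin{align*}
F_{l,k}(\mu,u+e;w)={}&F_{l,k}(\mu,u;v)+hF_{l,k}(\mu,u;u',v)\\
&+h\sum_{i=1}^jF_{l,k}(\mu,u;v_1,\dots,v_i',\dots,v_j)+o(h).
\end{align*}
By \eqref{A2}, the coefficients of $h$ are continuous in $\mu$, because their arguments lie in $U_l$. The first term is differentiable in $\mu$, because its arguments lie in $U_{l+1}$. The claim follows.
\end{proof}

\begin{lem}\label{ind}
Suppose that \eqref{A3} holds with the radius $r$. Let $m\ge0$, and let $J\subset[-\eps,\eps]$ be a nondegenerate interval on which $\|\hu(\la)-u_0\|_m<r$. Then $\hu:J\to U_k$ is $m+1$ times differentiable for every $k$.
\end{lem}

\begin{proof}
We use induction on $m$. The hypothesis for $m$ implies the hypothesis for $m-1$, so we may assume that $\hu$ is $m$ times differentiable in every $U_k$. For $m=0$ this is Lemma \ref{reg}. Hence the curves
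\[
y_{p,q}:=A^q\hu^{(p)},\qquad 0\le p\le m,\quad q\ge0,
\]
take values in every $U_l$. If $p<m$, then $y_{p,q}$ is differentiable in every $U_l$, with derivative $y_{p+1,q}$.

It suffices to show that each $y_{m,k}$ is differentiable in $U_0$. The difference quotients of $\hu^{(m)}$ then satisfy the Cauchy criterion in every $U_k$, and these spaces are complete.

\smallskip
\emph{Step 1: the equation for $y_{m,k}$.} Let $(m,k)\ne(0,0)$. We claim that
\begin{equation}\label{lin}
L(\la)y_{m,k}(\la)+R(\la)=0\quad\text{on }J,
\end{equation}
where $R$ is a finite sum of terms $F_{l,a}(\la,\hu;y_{p_1,q_1},\dots,y_{p_j,q_j})$ with $j\ge0$ and
\begin{equation}\label{weights}
l+\sum_ip_i=m,\qquad a+\sum_iq_i=k,\qquad (p_i,q_i)\ne(m,k)\ \text{ for all }i.
\end{equation}

To see this, differentiate \eqref{orbit} $k$ times in $s$ at $s=0$, and then $m$ times in $\la$. Lemma \ref{chain} justifies the differentiations in $\la$, because every term to be differentiated has $l<m$ and all $p_i<m$. Each differentiation acts on a term in one of three ways: it raises an index of $F_{l,a}$ by one, it raises an index of one argument $y_{p,q}$ by one, or it creates a new argument $y_{0,1}$ or $y_{1,0}$. This gives the two equalities in \eqref{weights}. The argument $y_{m,k}$ appears only if the first differentiation creates an argument and all the others act on that argument. The result is the single term $F_{0,0}(\la,\hu;y_{m,k})=L(\la)y_{m,k}$, and \eqref{lin} follows.

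\smallskip
\emph{Step 2: the remainder is differentiable.} We now use induction on $k$, and assume that $y_{m,q}$ is differentiable in $U_0$ for all $q<k$. If $(m,k)\ne(0,0)$, then $\hu=y_{0,0}$ is already known to be differentiable in $U_0$. Moreover, Lemma \ref{chain} applies to each term of $R$:
\begin{itemize}
\item If $1\le l\le m$, then $m\ge1$ and all $p_i<m$. So $\hu$ and all arguments are differentiable in $U_l$.
\item If $l=0$, then only differentiability in $U_0$ is required. It holds because, by \eqref{weights}, each argument has either $p_i<m$, or $p_i=m$ and $q_i<k$.
\end{itemize}
Thus $R:J\to U_0$ is differentiable.

\smallskip
\emph{Step 3: the curve $y:=y_{m,k}$ is differentiable.} Define
\[
\Phi(\mu,v):=\begin{cases}
F(\mu,v)&\text{if }m=k=0,\\
L(\mu)v+R(\mu)&\text{otherwise.}
\end{cases}
\]
In both cases $\Phi(\mu,y(\mu))=0$. Fix $\la\in J$ and $z\in U_0$, and consider the line $v(\mu):=y(\la)+(\mu-\la)z$. In the first case, $v(\mu)\in B$ for $\mu$ near $\la$, by Lemma \ref{exist}. So in both cases \eqref{stab} gives
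\begin{equation}\label{res}
\|y(\mu)-v(\mu)\|_0\le C\|\Phi(\mu,v(\mu))\|_0\quad\text{for }\mu\text{ near }\la.
\end{equation}
Since $v(\la)=y(\la)\in U_1$, Lemma \ref{chain} with $l=0$ applies to $F(\mu,v(\mu))$ in the first case, and to $L(\mu)v(\mu)=F_{0,0}(\mu,\hu(\mu);v(\mu))$ in the second. Together with Step 2, it yields
\[
\Phi(\mu,v(\mu))=(\mu-\la)\bigl(L(\la)z+b\bigr)+o(\mu-\la),
\]
where $b\in U_0$ does not depend on $z$. Choose $z:=-L(\la)^{-1}b$. Then \eqref{res} says that $y(\mu)=y(\la)+(\mu-\la)z+o(\mu-\la)$ in $U_0$. This completes both inductions.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Assertion (i) follows from Lemmas \ref{exist} and \ref{reg}, and from Lemma \ref{ind} with $m=0$, $r=1$ and $J=[-\eps,\eps]$. In particular, $\la\mapsto\|\hu(\la)-u_0\|_m$ is continuous for every $m$, and it vanishes at $\la=0$. For (ii), choose $\eps_m$ such that this function is less than $1$ on $[-\eps_m,\eps_m]$. For (iii), given $m$, choose $r$ larger than its maximum on $[-\eps,\eps]$. In either case Lemma \ref{ind} shows that $\hu$ is $m+1$ times differentiable, hence $C^m$-smooth, in every $U_k$.\hfill$\Box$

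\section{Time-periodic hyperbolic problems}\label{sec:pde}

Here $U_0$ is the space of continuous maps $u:\R\times[0,1]\to\R^n$ that are $2\pi$-periodic in the first variable $t$, with the maximum norm. The group is $(T(s)u)(t,x)=u(t+s,x)$, so $A=\pa_t$.

In Sections 3 and 4 of \cite{KR}, first-order systems and second-order equations are brought into the form \eqref{eq} by integration along characteristics. In both cases $F(\la,u)-u$ is a finite sum of maps
\begin{equation}\label{block}
(t,x)\mapsto\int_0^1g\Bigl(t,x,\eta,\la,(K_\la u)\bigl(t+\theta(x,\eta,\la),\xi(x,\eta)\bigr)\Bigr)\,d\eta
\end{equation}
with the following properties:
\begin{itemize}
\item $\xi:[0,1]^2\to[0,1]$ is continuous. (It is constant for the boundary terms.)
\item $g$ is $2\pi$-periodic in $t$. The functions $g$ and $\theta$ are continuous, together with all their derivatives in $t$, $\la$ and the last argument of $g$.
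\item $K_\la$ is a bounded linear operator from $U_0$ into the analogous space of $\R^d$-valued maps. It commutes with time shifts and is smooth in $\la$ in the operator norm.
\end{itemize}
For first-order systems $K_\la=I$. For second-order equations $K_\la u=(u,J_0^\la u)$, where $J_0^\la$ is the integral operator in $x$ from \cite[Section 4.2]{KR}. The function $g$ contains the reference solution $u_0$, which is shown in \cite{KR} to lie in every $U_l$ before $F$ is defined.

\begin{lem}
Let $u_0$ lie in every $U_l$, and let $F(\la,u)-u$ be a finite sum of maps \eqref{block} with the above properties. Then $\F(\la,\cdot,\cdot)$ is smooth, \eqref{A2} holds, and \eqref{A3} holds for every $r>0$.
\end{lem}

\begin{proof}
Since $\theta$ does not depend on $t$, passing from $F$ to $\F$ only replaces the first argument of $g$ by $t+s$. Smoothness in $(s,u)$ is therefore the usual smoothness of superposition operators on spaces of continuous functions.

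For $u,v_1,\dots,v_j\in U_l$, differentiate \eqref{block} under the integral sign. Its contribution to $F_{l,k}(\la,u;v_1,\dots,v_j)$ is a finite sum of integrals of products. Each product consists of a derivative of $g$, some $\la$-derivatives of $\theta$, and values of functions $(\pa_\la^pK_\la)\pa_t^qw$ with $q\le l$ and $w\in\{u,v_1,\dots,v_j\}$. Each $v_i$ occurs in exactly one factor. All factors are uniformly continuous in $(t,x,\eta,\la)$, which gives \eqref{A2}. For $\|u-u_0\|_l\le r$, the factor containing $v_i$ is bounded by a constant times $\|v_i\|_l$, and all other factors are bounded by constants depending on $r$. This gives \eqref{A3}.
\end{proof}

Hence Theorem \ref{main}(iii) can replace \cite[Theorem 2.2]{KR} in the proofs of Theorems 3.1 and 4.1 of \cite{KR}, and Remark \ref{correction} does not affect those results. The verification of \eqref{A4} from the nonresonance conditions is a separate matter, which we do not revisit.

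\appendix
\section{Appendix}

We construct a map that satisfies \eqref{A1}--\eqref{A4} with $r=1$, but whose solution is not $C^\infty$-smooth on any interval around zero. The reason is that the unit balls of the spaces $U_l$ may shrink as $l\to\infty$.

Let $U_0:=\C\times\R$, regarded as a real space, with $\|(z,y)\|_0:=|z|+|y|$ and $T(s)(z,y):=(e^{\mathrm is}z,y)$. Then
\[
\|(z,y)\|_l=(l+1)|z|+|y|.
\]
For each $n\ge2$, choose infinitely many pairwise disjoint, nondegenerate compact intervals in $(\frac1n,\frac1{n-1})$. Enumerate all of them as $J_1,J_2,\dots$. Let $n_p$ be the value of $n$ belonging to $J_p$, and let $J_p'$ be the middle third of $J_p$. Take smooth radial functions $\chi_p:\C\to\R$ that are supported in $\{|z|\in J_p\}$ and equal to $1$ for $|z|\in J_p'$. Take numbers $N_p$ with
\[
N_p\ge2^p\|\chi_p\|_{C^p}\ge2^p,\qquad N_p|J_p'|\ge2\pi.
\]
Then $M_j:=\sum_pN_p^{-1}\|\chi_p\|_{C^j}$ is finite for every $j$. With $\eps_0:=1$ and $u_0:=0$, define
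\[
h(\la,z):=\sum_{p=1}^\infty N_p^{-n_p}\sin(N_p\la)\,\chi_p(z),\qquad
F(\la,(z,y)):=\bigl(z-\la,\;y-h(\la,z)\bigr).
\]

\begin{lem}
The map $F$ satisfies \eqref{A1}--\eqref{A4} with $r=1$. For each $\la$, its only zero is $\hu(\la)=(\la,h(\la,\la))$. There is no $\eps>0$ such that $\hu\in C^\infty([-\eps,\eps];U_0)$.
\end{lem}

\begin{proof}
Since the $\chi_p$ are radial, $\F(\la,s,(z,y))=(z-\la e^{\mathrm is},\,y-h(\la,z))$. For fixed $\la$, the series for $h$ converges in every $C^j(\C)$, because $M_j<\infty$. So \eqref{A1} holds, and the series may be differentiated termwise in $z$. All $\chi_p$ vanish near $0$, so $\pa_uF(\la,0)=I$, which gives \eqref{A4}.

For fixed $z$, at most one index $p$ contributes to $\pa_z^jh(\cdot,z)$, namely the one with $|z|\in J_p$. This gives \eqref{A2}. If $\|(z,y)\|_l\le1$, then this index satisfies $1/n_p<|z|\le1/(l+1)$, so $n_p>l+1$. Hence
\[
\|\pa_\la^l\pa_z^jh(\la,z)\|\le N_p^{\,l-n_p}\|\chi_p\|_{C^j}\le M_j.
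\]
The remaining terms of $\F$ and their derivatives are clearly bounded on this ball, so \eqref{A3} holds with $r=1$.

The formula for $\hu$ is immediate. On $J_p'$ we have $h(\la,\la)=N_p^{-n_p}\sin(N_p\la)$. The derivative of order $n_p+1$ of this function attains the value $N_p\ge2^p$ in $J_p'$. Given $\eps>0$, choose $n\ge2$ with $1/(n-1)\le\eps$. Infinitely many $p$ have $n_p=n$, and their intervals $J_p'$ lie in $[0,\eps]$. Therefore $\hu\notin C^{n+1}([0,\eps];U_0)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Angenent}
S. B. Angenent, Nonlinear analytic semiflows,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

\bibitem{Dancer}
E. N. Dancer, The $G$-invariant implicit function theorem in infinite dimensions,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 92 (1982), 13--30.

\bibitem{HWZ}
H. Hofer, K. Wysocki, E. Zehnder, A general Fredholm theory II: Implicit function theorems,
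\emph{Geom. Funct. Anal.} 19 (2009), 206--293; arXiv:0705.1310.

\bibitem{KR}
I. Kmit, L. Recke, Solution regularity and smooth dependence for abstract equations and applications to hyperbolic PDEs,
\emph{J. Differential Equations} 259 (2015), 6287--6337; arXiv:1411.5562.

\bibitem{KRlock}
I. Kmit, L. Recke, Forced frequency locking for semilinear dissipative hyperbolic PDEs,
arXiv:2208.00868.

\bibitem{KRreg}
I. Kmit, L. Recke, Regularity of time-periodic solutions to autonomous semilinear hyperbolic PDEs,
arXiv:2301.00605.

\bibitem{Sedro}
J. Sedro, A regularity result for fixed points, with applications to linear response,
\emph{Nonlinearity} 31 (2018), 1417--1440; arXiv:1705.04078.

\bibitem{VvG}
A. Vanderbauwhede, S. A. van Gils, Center manifolds and contractions on a scale of Banach spaces,
\emph{J. Funct. Anal.} 72 (1987), 209--224.

\end{thebibliography}

\end{document}
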